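# Covert Communication over an Arbitrary Compound Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties wish to communicate over a compound channel while an adversary who watches the output learns little about the channel state. Bounds on the tradeoff between throughput and secret key were known for two states. We determine the tradeoff exactly for an arbitrary set of states, finite or infinite, and for every bound $\delta$ on the total variation distance between the output distributions. We do so at positive rates for every finite-alphabet compound channel, and at the square-root scale for channels with a common off-symbol that satisfy a uniform regularity condition. We also show that, for $\delta$ below a sharp threshold, a single-letter Hellinger modulus gives the order of the optimal message length for every compound channel. The general problem differs from the two-state one in three ways. With three states, codewords of random weight can beat i.i.d. codebooks at every $\delta$. With $k$ states, the throughput can jump from order $\sqrt n$ to order $n$ at $\delta=1/(k-1)$. With a continuum of states the square-root law fails, and every exponent between $1/2$ and $1$ occurs.

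## I. Introduction

In covert communication, a transmitter tries to keep an observer from noticing that anything is being sent. Over a memoryless channel, this typically limits the message to order $\sqrt n$ nats in $n$ channel uses [3]. The constants in this square-root law and the required key lengths were found in [4], [5] and refined in [6]–[8].

Salehkalaibar, Yassaee and Tan [1] asked what happens when the secret is the state of a compound channel [9]. A jammer that cannot tell a weak link from a strong one does not know when to attack. For two states, they gave an inner bound on the throughput-key region under a total variation constraint. For binary inputs and a long key, they also gave an upper bound on the throughput, which is tight under a symmetry condition. The later version [2] also treats two states. In related work, Merhav and Shamai [10] limit the normalized leakage of an i.i.d. state, and Wang and Wornell [11] find capacities when the state must be hidden from the receiver itself with vanishing leakage. To our knowledge, no throughput-key region is known for more than two states.

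A compound channel, however, is an arbitrary family of channels, and a parameter such as the signal-to-noise ratio takes a continuum of values. Two states are special because two disjoint convex sets of output distributions are separated by a hyperplane, which gives the adversary an optimal test. With more states there is no such test. Each subset of states may share output distributions that the other states cannot produce, and a code may choose at random the subset in which to hide.

We solve this general problem at the two scales considered in [1].

- At positive rates, we attach to each output sequence the empirical distribution of the adversary's one-step forecasts. It determines both the information carried and the randomness used. Moreover, two states that could both have produced the sequence assign it almost the same distribution of forecasts. The result is a converse that is matched by randomized time-sharing.
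- At the square-root scale, the adversary sees the forecasts in rare dense bursts, together with a Gaussian shift caused by sparse pulses. The main difficulty is to prove, for an arbitrary code, that the Gaussian noise is independent of the forecasts. We achieve this by computing the forecasts from a slightly perturbed observation.

Several ideas are borrowed. Empirical distributions of forecasts were studied in repeated games by Gossner and Tomala [12]. Their calibration and merging go back to Dawid [13] and to Blackwell and Dubins [14]. The Gaussian limit is Le Cam's [15], and we identify it through Stein's characterization [16]. Hellinger moduli were introduced in estimation theory by Donoho and Liu [17]. Random transmit power has been used in covert wireless communication, for example in [18]. Our codes combine reliability and resolvability as in [1], [5], [6].

### A. Contributions

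- We find the exact region at positive rates for every compound channel (Theorem 1). For finitely many states, it reduces to a linear program over subsets of states (Corollary 1).
- We find the exact region at the square-root scale (Theorem 2). When every pair of states is in the setting of [1], it is a convex program over Gaussian mixtures (Corollary 2).
- We find the order of the optimal message length for every compound channel when $\delta$ is below a sharp threshold (Theorem 3).
- We give examples of the three phenomena listed in the abstract.

### B. Notation

Logarithms are natural. The simplex of distributions on $\mathcal Z$ is $\Delta_{\mathcal Z}$, the point mass at $a$ is $e_a$, and $\|\cdot\|$ is the Euclidean norm. For a channel $W$, we write $W_x$ for its rows, $PW$ for its output distribution and $I(P,W)$ for mutual information. The total variation distance is $d_{\rm TV}\in[0,1]$, and the Hellinger distance is $d_{\rm H}(Q,Q')=\|\sqrt Q-\sqrt{Q'}\|$. The pointwise minimum of two distributions is $Q\wedge Q'$. Finite measures carry the weak topology, and $\Phi$ is the standard normal distribution function.

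### C. Organization

Section II gives the model and four basic lemmas. Section III contains the theorems and examples, and Section IV concludes. Supporting proofs are in the appendices.

## II. Covert Communication over a Compound Channel

### A. System Model

Let $\mathcal S$ be any nonempty set, and let $\mathcal X,\mathcal Y,\mathcal Z$ be finite. In state $s\in\mathcal S$, the receiver observes the output $Y^n$ of a discrete memoryless channel (DMC) $W_s$. The adversary observes $Z^n$, obtained by passing $Y^n$ through a further DMC that may depend on $s$. The cascade from $\mathcal X$ to $\mathcal Z$ is denoted by $V_s$. The transmitter and the receiver know $s$.

The model of [1] has $|\mathcal S|=2$ and $Z^n=Y^n$. Our model also covers an i.i.d. channel state whose law, indexed by $s$, must be hidden and whose realization is known only at the receiver: include the realization in $Y_i$ and omit it from $Z_i$. This is the receiver-side case of the problem proposed in [1, Sec. IV].

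An $(n,M,K)$-code has, for each $s$, a deterministic encoder $[M]\times[K]\to\mathcal X^n$ and a decoder $\mathcal Y^n\times[K]\to[M]$. The message and the key are independent and uniform. The adversary knows the code but not the key. Let $Q_s^n$ be the law of $Z^n$ in state $s$. Let $P_{\rm e}$ be the supremum of the error probability over states, keys and messages.

### B. Covertness Criterion

The leakage of a code is
$$\Lambda=\sup_{s,t\in\mathcal S}d_{\rm TV}(Q_s^n,Q_t^n).$$

**Definition 1.** Let $\delta\in[0,1)$, and let $a_n=n$ or $a_n=\sqrt n$. A pair $(L,L_K)\in(0,\infty)\times[0,\infty)$ is *$\delta$-achievable at scale $a_n$* if some sequence of codes satisfies
$$\frac{\log M}{a_n}\to L,\qquad \limsup\frac{\log K}{a_n}\le L_K,\qquad P_{\rm e}\to0,\qquad\limsup\Lambda\le\delta .$$

We write $\bar L=L+L_K$. By a diagonal argument, the set of achievable pairs is closed in $(0,\infty)\times[0,\infty)$.

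**Remark 1.** In [1], the message length is only bounded from below. Surplus message bits act as private randomness, so fixing the length gives a finer description. Our converses hold along any subsequence. Hence, for codes with $\log M=O(a_n)$, the lower-bound convention admits $(L,L_K)$ exactly when ours admits $(L',L_K)$ for some $L'\ge L$.

### C. Basic Results

The following lemmas are proved in Appendix A.

**Lemma 1 (Coding).** Let $X^n\sim P$. Let $\imath_W$ and $\imath_V$ be the information densities of $(X^n,Y^n)$ and $(X^n,Z^n)$ in state $s$. Suppose that
$$\mathbb P(\imath_W\le\log M+\tau)\le\epsilon_1,\qquad \mathbb P(\imath_V>\log(MK)-\tau)\le\epsilon_1,$$
and that $\epsilon_2=(\epsilon_1+2e^{-\tau})^{1/2}<1/2$. Then some encoder and decoder for state $s$ have maximum error probability at most $\epsilon_2$ and satisfy $d_{\rm TV}(Q_s^n,PV_s^n)\le5\epsilon_2$.

**Lemma 2 (Reliability).** Let $Z'^n$ be obtained from $Z^n$ through a DMC, which may be chosen at random independently of everything else. Let $R_i\in\Delta_{\mathcal Y}$ be a function of $Z'^{\,i-1}$. For every code,
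$$\mathbb P\Big(\sum_i\log\frac{W_s(Y_i|X_i)}{R_i(Y_i)}\le\log\frac Mn\Big)\le P_{\rm e}+\frac1n .$$

The *forecasts* of a law $Q$ on $\mathcal Z^n$ are the conditional distributions $q_i=Q(\cdot|z^{i-1})\in\Delta_{\mathcal Z}$. They are defined arbitrarily on histories of probability zero.

**Lemma 3 (Merging).** Let $Q,Q'$ have forecasts $q_i,q_i'$. Each of the events $\{\sum_i\|q_i-q_i'\|^2>8\log n\}$ and $\{|\log(Q/Q')|>\log n\}$ has $(Q\wedge Q')$-measure at most $2/n$.

In the converses, limits in distribution are taken along one fixed free ultrafilter on the integers. Every tight sequence on a Polish space has such a limit. The only purpose is to select limits for all states at once; for countable $\mathcal S$, a diagonal subsequence does the same.

**Lemma 4 (Transfer).** Let $Q_n,Q_n'$ be laws on a finite set with $\limsup d_{\rm TV}(Q_n,Q_n')\le\delta$. Let $\lambda_n,\lambda_n'$ map this set into a Polish metric space, with limits in distribution $\lambda$ under $Q_n$ and $\lambda'$ under $Q_n'$. If the distance between $\lambda_n$ and $\lambda'_n$ tends to zero in $(Q_n\wedge Q_n')$-measure, then the laws of $\lambda$ and $\lambda'$ are within $\delta$ in total variation.

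## III. Main Results

A *profile* for state $s$ is a finite measure $\rho(dq,x)=\nu(dq)P_q(x)$ on $\Delta_{\mathcal Z}\times\mathcal X$ such that $P_qV_s=q$ for $\nu$-almost every $q$. Equivalently,
$$\int g(q)\,(V_{s,x}-q)\,d\rho(q,x)=0\quad\text{for every continuous }g. \tag{1}$$
A profile is a time-sharing schedule: an amount $\nu(dq)$ of time is spent on producing the output distribution $q$ from the input distribution $P_q$. We call $\nu$ its *public part*, and we put
$$I_W(\rho)=\int I(P_q,W_s)\,d\nu,\qquad I_V(\rho)=\int I(P_q,V_s)\,d\nu .$$
Data processing gives $I_W\ge I_V$. We will use
$$I_V(\rho)=\int[H(q)-H(V_{s,x})]\,d\rho,\qquad I_W(\rho)=\inf_R\int D(W_{s,x}\|R(q))\,d\rho. \tag{2}$$
Here $R$ ranges over a countable dense family of continuous maps from $\Delta_{\mathcal Z}$ to strictly positive distributions on $\mathcal Y$. Indeed, the last integral exceeds $I_W(\rho)$ by $\int D(P_qW_s\|R(q))\,d\nu$. This excess can be made small by mixing $P_qW_s$ with a little of the uniform distribution and approximating the result in $L^1(\nu)$.

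### A. The Throughput-Key Region at Positive Rates

**Theorem 1.** For every compound channel, $(L,L_K)$ is $\delta$-achievable at scale $n$ if and only if each state $s$ has a random profile $\rho_s$ of total mass one such that
$$I_W(\rho_s)\ge L,\qquad I_V(\rho_s)\le L+L_K\quad\text{almost surely}, \tag{3}$$
and the laws of the public parts $\nu_s$ are pairwise within $\delta$ in total variation.

*Proof.* Achievability is proved in Appendix B. For the converse, take a sequence of codes as in Definition 1. Fix $s$ and omit it from the notation. Let $q_i$ be the forecasts of $Q_s^n$ evaluated at $Z^n$, and let $\rho$ be the limit of
$$\rho_n=\frac1n\sum_i e_{(q_i,X_i)}.$$
All martingales in this proof have bounded conditional variances, so they are $o(n)$ in probability.

*Calibration.* For continuous $g$, the sum $\sum_i g(q_i)(e_{Z_i}-q_i)$ is a martingale in the filtration of $Z^n$. The sum $\sum_i g(q_i)(e_{Z_i}-V_{X_i})$ is a martingale when $X^n$ is added to that filtration. Subtracting, and using a countable dense set of functions $g$, we see that $\rho$ satisfies (1) almost surely.

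*Key length.* Since $Q_s^n(Z^n)\ge V^n(Z^n|X^n)/(MK)$,
$$\log(MK)\ge\sum_i\log V(Z_i|X_i)-\sum_i\log q_i(Z_i)=n\int[H(q)-H(V_x)]\,d\rho_n+o(n).$$
By (2), $I_V(\rho)\le\bar L$ almost surely.

*Reliability.* Apply Lemma 2 with $Z'^n=Z^n$ and $R_i=R(q_i)$. Replacing each term by its conditional mean gives $L\le\int D(W_x\|R(q))\,d\rho$ almost surely. By (2), $I_W(\rho)\ge L$.

*Leakage.* The public part $\nu_{s,n}$ of $\rho_n$ is a function of $Z^n$. By Lemma 3 and Cauchy–Schwarz, the Wasserstein distance between $\nu_{s,n}$ and $\nu_{t,n}$ is at most $\sqrt{8\log n/n}$, outside a set of $(Q_s^n\wedge Q_t^n)$-measure $2/n$. Lemma 4 completes the proof. ∎

Call a nonempty finite set $A\subseteq\mathcal S$ *feasible* for $(L,L_K)$ if the following holds. There are a random variable $T$ with at most $2|A|+1$ values and conditional distributions $P^{s}_{X|T}$, $s\in A$, that induce the same $P_{Z|T}$ and satisfy $I(X;Y|T)\ge L$ and $I(X;Z|T)\le L+L_K$ in every state of $A$.

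**Corollary 1.** Let $\mathcal S$ be finite. Then $(L,L_K)$ is $\delta$-achievable at scale $n$ if and only if there are distributions $p_s$, each supported on feasible sets containing $s$, such that $\sum_A\min\{p_s(A),p_t(A)\}\ge1-\delta$ for all $s,t$.

*Proof.* See Appendix E. ∎

### B. The Throughput-Key Region at the Square-Root Scale

As in [1], we now assume an off-symbol $0\in\mathcal X$ with $V_{s,0}=Q_0$ for all $s$. We also assume that, for some $\kappa\in(0,1]$, all $s$ and all $x\ne0$,
$$\kappa\, W_{s,x}\le W_{s,0},\qquad D(V_{s,x}\|Q_0)\ge\kappa. \tag{4}$$
For finite $\mathcal S$, this is the usual absolute continuity condition, together with the requirement that no other input look exactly like the off-symbol to the adversary. We delete unused output letters, so that $Q_0$ is strictly positive. We assume nothing about which other output distributions the states share.

For $x\ne0$, let
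$$v_{s,x}=V_{s,x}-Q_0,\qquad D_s^W(x)=D(W_{s,x}\|W_{s,0}),\qquad D_s^V(x)=D(V_{s,x}\|Q_0).$$
Give $E=\{u\in\mathbb R^{\mathcal Z}:\sum_zu(z)=0\}$ the inner product $\langle u,u'\rangle_0=\sum_zu(z)u'(z)/Q_0(z)$. Let $G$ be a standard Gaussian vector in this space. Its covariance is that of $e_Z$ when $Z\sim Q_0$.

**Theorem 2.** Under (4), the set of pairs that are $\delta$-achievable at scale $\sqrt n$ is the closure of the set of pairs $(L,L_K)$ with the following property. For some $B<\infty$, each state $s$ has a random pair $(\rho_s,\gamma_s)$, where $\rho_s$ is a profile of mass at most $B$ and $\gamma_s\in[0,\infty)^{\mathcal X\setminus\{0\}}$, such that
$$D_s^W\!\cdot\gamma_s+I_W(\rho_s)\ge L,\qquad D_s^V\!\cdot\gamma_s+I_V(\rho_s)\le L+L_K\quad\text{almost surely}, \tag{5}$$
and, with $G$ independent of $(\rho_s,\gamma_s)$, the laws of
$$\Big(\nu_s,\ \sum_{x\ne0}\gamma_s(x)v_{s,x}+G\Big) \tag{6}$$
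are pairwise within $\delta$ in total variation.

The profile describes a burst of length $O(\sqrt n)$, whose output statistics the adversary sees exactly. The vector $\gamma_s$ describes about $\gamma_s(x)\sqrt n$ scattered uses of each input $x$, which the adversary sees only through noise.

*Proof.* Achievability is proved in Appendix B. For the converse, take a sequence of codes as in Definition 1. We omit $s$ when it is fixed, and then restrict $\mathcal Y$ to the support of $W_{s,0}$. Constants $C$ depend only on the alphabets, $Q_0$, $\kappa$ and $\bar L$.

*Preparations.* Let $\alpha=n^{-1/3}$. Draw $U\in\Delta_{\mathcal Z}$ from a fixed $C^1$ density $\beta$ with compact support in the interior of the simplex. Independently for each $i$, let $Z_i'=Z_i$ with probability $1-\alpha$, and otherwise draw $Z_i'$ from $U$. Given $U$ and $X^n$, the $Z'_i$ are independent with laws
$$p_i=(1-\alpha)V_{X_i}+\alpha U.$$
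The adversary can generate $Z'^n$ itself, so the laws of $(Z^n,Z'^n)$ have the same pairwise distances as the $Q_s^n$.

Let $Q'_s$ be the law of $Z'^n$, with $U$ averaged out, and let $q_i$ be its forecasts. Fix $\eta>0$ and a Lipschitz function $\varphi:\Delta_{\mathcal Z}\to[0,1]$ that equals $0$ for $\|q-Q_0\|\le\eta/2$ and $1$ for $\|q-Q_0\|\ge\eta$. For $x\neq0$, define
$$h_n=\frac1{\sqrt n}\sum_iD(q_i\|Q_0),\qquad \rho_n=\frac1{\sqrt n}\sum_i\varphi(q_i)\,e_{(q_i,X_i)},\qquad N_n(x)=\frac{|\{i:X_i=x\}|}{\sqrt n},$$
$$\gamma_n(x)=N_n(x)-\rho_n(\Delta_{\mathcal Z}\times\{x\})\ge0,\qquad G_n=\frac1{\sqrt n}\sum_i(e_{Z_i}-V_{X_i}).$$
Let $|N_n|=\sum_{x\neq0}N_n(x)$. By Pinsker's inequality, $\rho_n$ has mass at most $Ch_n/\eta^2$. Below, $o(1+h_n)$ denotes a quantity whose ratio to $1+h_n$ tends to zero in probability.

**Lemma 5.** For every continuous $g$ and every $R$ as in (2):

- (a) $n^{-1/2}\log\big(Q_s'(Z'^n)/Q_0^{\times n}(Z'^n)\big)=h_n+o(1+h_n)$.
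- (b) $D^V\!\cdot N_n\le h_n+\bar L+o(1+h_n)$.
- (c) $\int g(q)(V_x-q)\,d\rho_n=o(1+h_n)$.
- (d) $\int D(q\|Q_0)\,d\rho_n\ge h_n-C\eta(1+h_n)-o(1+h_n)$.
- (e) $L\le D^W\!\cdot\gamma_n+\int D(W_x\|R(q))\,d\rho_n+o(1+h_n)$.

*Proof.* See Appendix C. ∎

*Passing to the limit.* By (b), (4) and $\mathbb E\|G_n\|^2\le1$, the sequence
$$\Big(h_n,\ \frac{\rho_n}{1+h_n},\ \frac{N_n}{1+h_n},\ G_n\Big)$$
is tight when its first coordinate is regarded as a point of $[0,\infty]$. Let $(h,\bar\rho,\bar N,G)$ be its limit. By (c), $\bar\rho$ is a profile; call its public part $\bar\nu$. On $\{h<\infty\}$, put $\rho=(1+h)\bar\rho$ and $N=(1+h)\bar N$, and define $\nu$ and $\gamma$ accordingly.

**Lemma 6.** On $\{h<\infty\}$, the conditional law of $G$ given $(h,\bar\rho,\bar N)$ is standard Gaussian.

*Proof.* See Appendix D. ∎

Every profile satisfies
$$\sum_{x\ne0}\rho(\Delta_{\mathcal Z}\times\{x\})\,v_x=\int(q-Q_0)\,d\nu,\qquad \sum_{x\ne0}\rho(\Delta_{\mathcal Z}\times\{x\})\,D^V(x)=I_V(\rho)+\int D(q\|Q_0)\,d\nu. \tag{7}$$
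Hence (b), (d), (e) and (2) give, almost surely on $\{h<\infty\}$,
$$D^W\!\cdot\gamma+I_W(\rho)\ge L,\qquad D^V\!\cdot\gamma+I_V(\rho)\le\bar L+C\eta(1+h). \tag{8}$$

*Leakage.* Let $\nu_n$ be the first marginal of $\rho_n$, and let
$$\Xi_n=\frac1{\sqrt n}\sum_i(e_{Z_i}-Q_0)=\sum_{x\neq0}N_n(x)v_x+G_n.$$
The statistic
$$\lambda_{s,n}=\Big(h_n,\ \frac{\nu_n}{1+h_n},\ \frac{\Xi_n}{1+h_n}\Big)$$
is a function of $(Z^n,Z'^n)$. Its limit $\lambda_s$ is a function of $(h,\bar\rho,\bar N,G)$.

Consider two states $s,t$, and work under the minimum of their laws of $(Z^n,Z'^n)$. The $Z'^n$-marginal of this measure is at most $Q_s'\wedge Q_t'$. Lemma 3 and (a) give $(1+h_{s,n})/(1+h_{t,n})\to1$ in measure.

Next, $\varphi$ is nonzero at no more than $C\sqrt n\,(h_{s,n}+h_{t,n})/\eta^2$ of the forecasts of the two states. By Lemma 3 and Cauchy–Schwarz, the bounded Lipschitz distance between $\nu_{s,n}$ and $\nu_{t,n}$ is therefore
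$$O\Big(n^{-1/4}\sqrt{(h_{s,n}+h_{t,n})\log n}\Big)$$
outside a set of vanishing measure. Finally, $\Xi_n$ is the same statistic for both states. Thus $\lambda_{s,n}$ and $\lambda_{t,n}$ approach each other in measure. By Lemma 4, the laws of the $\lambda_s$ are pairwise within $\delta$.

*Construction of the pairs.* Fix $\xi\in(0,\kappa/2)$. Let $h_0=(1+\bar L)/\xi$, and take $\eta$ so small that $C\eta(1+h_0)\le\xi$.

On $\{h\le h_0\}$, use $(\rho,\gamma)$. The mass of $\rho$ is at most $Ch_0/\eta^2$, and (8) gives (5) up to an error $\xi$. Put $\Xi=\sum_xN(x)v_x+G$. By (7),
$$\Big(\nu,\ \sum_x\gamma(x)v_x+G\Big)=\Big(\nu,\ \Xi-\int(q-Q_0)\,d\nu\Big).$$
The right side is a function of $\lambda_s$ that does not depend on $s$. By Lemma 6, $G$ has the required law and independence.

On $\{h>h_0\}$, which includes $h=\infty$, put $m(x)=\bar\rho(\Delta_{\mathcal Z}\times\{x\})\le\bar N(x)$ for $x\ne0$. From (7), (d) and (b),
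$$1-2\xi\le D^V\!\cdot m\le1+\xi,$$
and so $\sum_xm(x)\le2/\kappa$. Let $P$ give probability $\xi m(x)$ to each $x\ne0$ and the remaining probability to $0$. By (7), its output distribution is
$$q^*=Q_0+\xi\int(q-Q_0)\,d\bar\nu,$$
which is again a function of $\lambda_s$ that does not depend on $s$. Since $\|q^*-Q_0\|\le C\xi$,
$$I(P,V)=\xi\,D^V\!\cdot m-D(q^*\|Q_0)=\xi\,(1+O(\xi)),$$
uniformly in $s$. On this event use the profile $(L/\xi)\,e_{q^*}\times P$, the vector $\gamma=0$, and a fresh Gaussian $G$. Because $I_W\ge I_V$, (5) holds up to an error $C\xi$.

In both cases, (6) is obtained from $\lambda_s$ by one randomized map that is the same for all states. So the laws in (6) are pairwise within $\delta$, and $(L-C\xi,\,L_K+2C\xi)$ has the stated property. Letting $\xi\to0$ completes the proof. ∎

The bursts are unnecessary when every pair of states is in the setting of [1, Sec. III].

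**Corollary 2.** Assume (4) and $|\mathcal S|\ge2$. Assume also that, for $s\ne t$, $PV_s=P'V_t$ only if $P=P'=e_0$. Then $(L,L_K)$ is $\delta$-achievable at scale $\sqrt n$ if and only if there are random vectors $\gamma_s$ in the polytopes
$$\Gamma_s=\{\gamma\ge0:\ D_s^W\!\cdot\gamma\ge L,\ \ D_s^V\!\cdot\gamma\le L+L_K\}$$
for which the laws of $\sum_x\gamma_s(x)v_{s,x}+G$ are pairwise within $\delta$.

*Proof.* See Appendix E. ∎

For two states, the possible means form two compact convex sets. The hyperplane bisecting their closest pair shows that deterministic $\gamma_s$ are optimal. With $Z^n=Y^n$ and Remark 1, one recovers the region of [1, Thm. 1]. Example 1 shows that deterministic weights do not suffice for three states.

**Remark 2.** For finite $\mathcal S$, let $\hat s$ be the state under which the adversary's observation is most likely. The law of the observation in state $s$, restricted to $\{\hat s=t\}$, is dominated by the minimum of the laws in states $s$ and $t$. Hence the single statistic $\nu_{\hat s,n}$, or $\lambda_{\hat s,n}$, has the limit $\nu_s$, or $\lambda_s$, in each state $s$. Appendix B shows conversely that the adversary's observation is within $o(1)$ of a randomized function of $\nu_s$, or of (6). Theorems 1 and 2 therefore also hold when the leakage is the mutual information between the state and the observation, or the probability of guessing the state, under any prior. Both criteria obey data processing, are continuous in total variation and are weakly lower semicontinuous.

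### C. The Scaling Law of a General Compound Channel

We now drop (4) and allow a key of any length. Let $M^*(n,\epsilon,\delta)$ be the largest $M$ among codes with $P_{\rm e}\le\epsilon$ and $\Lambda\le\delta$. With $\max\emptyset=-\infty$, define
$$F(r)=\sup_{Q\in\Delta_{\mathcal Z}}\ \inf_{s\in\mathcal S}\ \max\{I(P,W_s):\ d_{\rm H}(PV_s,Q)\le r\}.$$

**Theorem 3.** Let $\epsilon\in(0,1)$ and $0<\delta<1/(|\mathcal Z|-1)$. If some output distribution can be produced in every state, then for all $n\ge2$,
$$c\,nF(n^{-1/2})-C\log n\ \le\ \log M^*(n,\epsilon,\delta)\ \le\ C\,nF(n^{-1/2})+C\log n.$$
The positive constants $c,C$ depend only on $\epsilon$, $\delta$ and the alphabet sizes. If there is no such distribution, then no code exists for large $n$.

*Proof.* Mutual information is concave and nonnegative, and $d_{\rm H}^2$ is jointly convex. Mixing a solution at radius $r$ with an exact common solution therefore gives
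$$F(ar)\ge a^2F(r),\qquad 0<a\le1. \tag{9}$$

*Lower bound.* Put $r=\delta/(4\sqrt n)$. Choose $Q$ and inputs $P_s$ with $d_{\rm H}(P_sV_s,Q)\le r$ and $I(P_s,W_s)\ge F(r)/2$. Since $d_{\rm TV}\le d_{\rm H}$ and $d_{\rm H}^2$ is subadditive over products, the laws $(P_sV_s)^{\times n}$ are pairwise within $\delta/2$.

Fix $s$ and write $P$, $W$ and $I$ for its input, channel and mutual information. Let $w=W(y|x)/(PW)(y)$, so that $w\le1/P(x)$. For $w\le n$, we have $w\log^2w\le C\log n\,(w\log w-w+1)$. Pairs with $w>n$ have $P(x)<1/n$. Summing against $P\times PW$ shows that the single-letter information density has second moment at most
$$C\,(I\log n+n^{-1}\log^2n).$$
By Chebyshev's inequality, $\imath_W>nI/2-C\log n$ except with a probability that is small when $C$ is large. Also $\imath_V\le-\log P^{\times n}(X^n)$, so a long enough key meets the second condition of Lemma 1 in every state.

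Apply Lemma 1 with $\epsilon_2\le\min\{\epsilon,\delta/20\}$ and use (9). When the resulting bound is negative, $M=1$ is possible by the soft-covering bound in Appendix A.

*Upper bound.* Put $d=|\mathcal Z|-1$, and fix $\eta>0$ with $2\eta(d+1)+d\delta<1$. In state $s$, group the messages by key and by the type of their codeword. With probability at least $1-\eta$, the transmitted message is in a group of size at least $\eta M/(n+1)^{|\mathcal X|}$. By Fano's inequality, the type $P$ of such a group satisfies
$$I(P,W_s)\ge f:=\frac1n\Big[(1-\epsilon)\log\frac{\eta M}{(n+1)^{|\mathcal X|}}-\log2\Big].$$

Given a codeword of type $P$, the type $\hat Q$ of $Z^n$ satisfies
$$\mathbb E\,d_{\rm H}^2(\hat Q,PV_s)\le\sum_{z:(PV_s)(z)>0}\frac{{\rm Var}\,\hat Q(z)}{(PV_s)(z)}\le\frac{|\mathcal Z|}n.$$
Put $r=\sqrt{|\mathcal Z|/(\eta n)}$. With probability at least $1-2\eta$, $\hat Q$ lies in the compact convex set
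$$\mathcal C_s=\{Q:\ I(P,W_s)\ge f\text{ and }d_{\rm H}(PV_s,Q)\le r\text{ for some }P\}.$$

Take any states $s_0,\dots,s_d$. In state $s_0$, the probability that $\hat Q$ misses one of the sets $\mathcal C_{s_j}$ is at most $2\eta(d+1)+d\delta<1$. So every $d+1$ of the sets intersect. Helly's theorem [19] states that compact convex sets in $\mathbb R^d$ with this property have a common point. Hence $f\le F(r)$, and (9) gives the upper bound.

If codes exist for infinitely many $n$, any limit of these common points can be produced in every state. This proves the last assertion. ∎

### D. Examples

In all three examples, $Z^n=Y^n$.

**Example 1 (Random weights are needed).** Take three states, binary inputs, three outputs and uniform $Q_0$. Identify $E$ isometrically with $\mathbb R^2$, and let
$$b_1=(1,2),\qquad b_2=(1,0),\qquad b_3=(3,2).$$
Choose the rows $W_{s,1}$ so that $v_{s,1}/D(W_{s,1}\|Q_0)=c\,b_s$ for one constant $c$. This is possible for large $c$, because $a/D(Q_0+au\|Q_0)$ is continuous in $a$ and tends to infinity as $a\downarrow0$. Corollary 2 applies. A weight that carries throughput $t_s$ gives the Gaussian mean $c\,t_sb_s$.

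The i.i.d. codebooks of [1] correspond to deterministic $t_s\ge L$. Projecting on $(-1,2)/\sqrt5$ and $(1,2)/\sqrt5$ gives
$$\|t_1b_1-t_2b_2\|+\|t_3b_3-t_2b_2\|\ge\frac{3t_1+7t_3}{\sqrt5}\ge2\sqrt5\,L.$$
At $(t_1,t_2,t_3)=(L,2L,L)$, both distances equal $\sqrt5L$, and the third distance is $2L$. So the best throughput $L_0$ with deterministic weights, for any key length, solves $2\Phi(\sqrt5cL_0/2)-1=\delta$.

Now let $t_2=2L_0\pm a$ with equal probabilities. The Gaussian density $f_2$ of state 2 changes by $\frac12c^2a^2\,\partial_1^2f_2+O(a^4)$ in $L^1$. Its distance from $f_s$, for $s=1,3$, therefore changes by
$$\frac{c^2a^2}2\int_{f_2>f_s}\partial_1^2f_2+o(a^2)=\frac{c^2a^2}{10}\,\Phi''\Big(\frac{\sqrt5\,cL_0}2\Big)+o(a^2).$$
This is negative for small $a$. All three distances are then below $\delta$, so all weights can be scaled up. Random weights thus achieve a throughput strictly above $L_0$ for every $\delta\in(0,1)$.

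**Example 2 (A jump from $\sqrt n$ to $n$).** Let $\mathcal S=\mathcal Y=\{1,\dots,k\}$ with $k\ge3$. In state $s$, the off-symbol gives a uniform output, and the other $k-1$ inputs give the symbols $y\ne s$ without noise.

In state $s$, the symbol $s$ is a least likely output, and its probability is $P(0)/k$. So a distribution within $r$ of an output of every state is within $O(r)$ of uniform. This forces $1-P(0)=O(r)$ and $I(P,W_s)=O(r)$. Inputs with $1-P(0)$ of order $r$ attain this order, so $F(r)=\Theta(r)$. By Theorem 3, $\log M^*=\Theta(\sqrt n)$ for every $0<\delta<1/(k-1)$.

On the other hand, in state $s$ choose $y\ne s$ uniformly. Use the off-symbol and the input for $y$ with probability $1/2$ each. The public part is a function of $y$, the laws of $y$ are at distance $1/(k-1)$, and the mutual information is a constant $I_0>0$. By Theorem 1, $(I_0,0)$ is achievable at scale $n$ with $\delta=1/(k-1)$. The threshold in Theorem 3 is therefore sharp.

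**Example 3 (Every exponent between $1/2$ and $1$).** Take three outputs. Choose affine coordinates on $\Delta_{\mathcal Y}$ in which $[0,2]\times[0,1]$ lies in the interior. Fix $p>1$. State $b\in(0,1]$ has three inputs, with rows
$$(0,0),\qquad(b,0),\qquad(2,b^{p-1}).$$
The transition probabilities are bounded away from zero. The origin is the only common output, and only the off-symbol produces it. We claim that
$$F(r)=\Theta(r^\sigma),\qquad \sigma=\frac{2p-1}{p^2}.$$

On this rectangle, Hellinger distance is comparable to Euclidean distance, and $I(P,W_b)$ is comparable to the variance of the row under $P$. By (9), we may use these quantities instead. The input $(1-\mu_1-\mu_2,\mu_1,\mu_2)$ has output $(\mu_1b+2\mu_2,\ \mu_2b^{p-1})$.

For the upper bound, suppose that $Q=(u,w)$ is within $r$ of an output of every state. Letting $b\to0$ gives $w\le r$, so $\mu_2\le2rb^{1-p}$ in every state. The state $b=r^{1/p}$ then gives $u\le6r^{1/p}$. In the state $b=r^{(p-1)/p^2}$, the variance is at most
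$$\mu_1b^2+5\mu_2\le7r^{1/p}b+10rb^{1-p}=17r^\sigma.$$

For the lower bound, take $Q=(u,0)$ with $u=r^{1/p}$. In state $b$, put $\mu_2=\min\{u/2,\,rb^{1-p}\}$ and $\mu_1=(u-2\mu_2)/b$. The output is within $r$ of $Q$. If $\mu_1>0$, then $b^{p-1}>2u^{p-1}$, so $\mu_1<2^{-1/(p-1)}$. Hence $P(0)$ is bounded away from zero for small $r$. The variance is at least
$$P(0)(\mu_1b^2+4\mu_2)\ge P(0)(ub+2\mu_2)\ge P(0)\,r^\sigma.$$
For the last step, use the term $ub$ when $b\ge r^{(p-1)/p^2}$ and the term $2\mu_2$ otherwise.

By Theorem 3, $\log M^*=\Theta(n^{1-\sigma/2})$ for every $0<\delta<1/2$. For $p=2$, the order is $n^{5/8}$. As $p$ ranges over $(1,\infty)$, the exponent takes every value in $(1/2,1)$.

## IV. Conclusion

We determined the throughput-key region for hiding the state of an arbitrary compound channel at positive rates and, under (4), at the square-root scale. We also found the order of the optimal message length of every compound channel when the leakage is small. Deterministic weights and the square-root law, which describe the two-state setting of [1], both fail in general.

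We have not found the exact constants at intermediate scales, such as those in Example 3. Our exact regions assume vanishing error probability and an adversary whose channel is degraded from the receiver's. We also leave open the case of an i.i.d. state that is known to the transmitter.

## Appendix A: Proofs of Lemmas 1–4

*Lemma 1.* For each key, draw $2M$ codewords independently from $P$. By Shannon's bound [20, Thm. 2], threshold decoding has expected error probability at most $\epsilon_1+2e^{-\tau}=\epsilon_2^2$ for each codeword. Call a codeword bad if its error probability exceeds $\epsilon_2$. By Markov's inequality, each codeword is bad with probability at most $\epsilon_2$. A key therefore has more than $M$ bad codewords with probability at most $2\epsilon_2<1$.

For a key with at most $M$ bad codewords, keep the first $M$ and replace the bad ones among them by distinct good ones from the rest. For any other key, use one fixed sub-codebook obtained in this way. The maximum error probability is at most $\epsilon_2$. The expected fraction of the first $M$ codewords that were changed is at most $3\epsilon_2$.

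The soft-covering bound [21, Cor. VII.2] states that the output of $MK$ independent codewords is at expected distance at most
$$\mathbb P(\imath_V>a)+\tfrac12\sqrt{e^a/(MK)}$$
from $PV_s^n$, for every $a$. Take $a=\log(MK)-\tau$. The total expected distance is then at most $5\epsilon_2$, and some realization does at least as well.

*Lemma 2.* Consider the alternative experiment in which $Y_i$ is drawn from $R_i$ rather than from $W_{s,X_i}$, with all else unchanged. There $Y^n$ is independent of the message and the key, so decoding succeeds with probability at most $1/M$. On the event in the lemma, the likelihood ratio of the true experiment to this one is at most $M/n$. Hence that event and correct decoding occur together with probability at most $1/n$.

*Lemma 3.* Let $b_i=\sum_z\sqrt{q_i(z)q_i'(z)}$. Then
$$b_i=1-\tfrac12d_{\rm H}^2(q_i,q_i')\le\exp(-\|q_i-q_i'\|^2/8).$$
On the support of $Q\wedge Q'$, the product $\prod_i\sqrt{q_i(z_i)q_i'(z_i)}/b_i$ has total mass at most one. Since $Q\wedge Q'\le\sqrt{QQ'}$, the first event has measure at most $1/n$. For the second event, use $Q'(Q'<Q/n)\le1/n$ and the symmetric inequality.

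*Lemma 4.* For a Lipschitz function $f$ with values in $[0,1]$,
$$\mathbb E_{Q_n}f(\lambda_n)-\mathbb E_{Q_n'}f(\lambda_n')\le d_{\rm TV}(Q_n,Q_n')+\int|f(\lambda_n)-f(\lambda_n')|\,d(Q_n\wedge Q_n').$$
Pass to the limit and take the supremum over $f$. ∎

## Appendix B: Achievability in Theorems 1 and 2

All estimates here are uniform in $s$. In Theorem 2, $\gamma_s$ is bounded by (4) and (5).

*Plans.* Let $J=\lceil n^{1/4}\rceil$. In state $s$, draw $\rho$, and also $\gamma$ at scale $\sqrt n$. Let $m$ be the mass of $\rho$, and use a version of $P_q$ that is jointly measurable in $(\rho,q)$. Draw $T_1,\dots,T_J$ independently from $\nu/m$. Use i.i.d. inputs with law $P_{T_j}$ on the $j$th of $J$ blocks, each of length $\lfloor ma_n/J\rfloor$. If $m=0$, there are no blocks.

At scale $n$, use $P_{T_1}$ on the fewer than $J$ remaining positions. At scale $\sqrt n$, pad with off-symbols to length $\lceil B\sqrt n\rceil$. On the remaining $n'$ positions, use each $x\ne0$ independently with probability $\gamma(x)/\sqrt n$. Call the resulting product distribution a *plan*.

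*Information in a plan.* At a sparse position with input law $P$, (4) gives $PW_s=W_{s,0}(1+O(n^{-1/2}))$. Hence
$$I(P,W_s)=n^{-1/2}D_s^W\!\cdot\gamma+O(1/n),$$
and the information density has second moment $O(n^{-1/2})$. The same statements hold for $V_s$. At any other position, the second moment is bounded in terms of the alphabet sizes. So, given the plan, $\imath_W$ and $\imath_V$ have variance $O(a_n)$.

Fix a small $\eta>0$. Call a plan *good* if $\mathbb E\,\imath_W\ge(L-\eta)a_n$ and $\mathbb E\,\imath_V\le(\bar L+\eta)a_n$. By (3) or (5), and Chebyshev's inequality for the samples $T_j$, the plan is good with probability $1-o(1)$.

Apply Lemma 1 to a good plan, with $\tau=\eta a_n/2$, message length $(L-2\eta)a_n+o(1)$ and key length $(L_K+4\eta)a_n+o(1)$. The resulting code has vanishing maximum error probability, and its output is within $o(1)$ of the output of the plan.

*Selecting the plan.* Partition the good plans into cells in which the block lengths agree and all parameters $P_{T_j}(x)$ and $\gamma(x)$ agree to within $n^{-2}$. There are $\exp(O(J\log n))$ cells, and plans in one cell are within $O(1/n)$ in total variation. Fix a representative of each cell.

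A further key of $O(J\log n)=o(a_n)$ nats selects a cell with its conditional probability, up to total variation $1/n$. Use the code of that cell's representative. Then $Q_s^n$ is within $o(1)$ of the output of the random plan.

*Leakage.* Outside the sparse positions, the outputs of the plan are drawn from the $T_j$ or from $Q_0$. Their law is thus obtained from $\nu$ by a kernel that does not depend on $s$. This settles scale $n$.

On the sparse positions, the outputs are i.i.d. with law $Q_0+\theta/\sqrt n$, where $\theta=\sum_x\gamma(x)v_{s,x}$ is bounded. It remains to find a kernel that maps $\theta+G$ to this law up to $o(1)$, uniformly for bounded $\theta$. We give the standard argument [15].

Let $Z^{n'}\sim Q_0^{\times n'}$. By the central limit theorem, it can be coupled with $G$ so that $n^{-1/2}\sum_i(e_{Z_i}-Q_0)\to G$ in probability. If $\theta_n\to\theta$, Taylor's formula and the law of large numbers give
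$$\prod_i\Big(1+\frac{\theta_n(Z_i)}{\sqrt n\,Q_0(Z_i)}\Big)\to\ell_\theta:=\exp\big(\langle\theta,G\rangle_0-\tfrac12\langle\theta,\theta\rangle_0\big)$$
in probability. Both sides have mean one, so the convergence holds in $L^1$. Likewise $\ell_{\theta_n}\to\ell_\theta$ in $L^1$.

Take the conditional law of $Z^{n'}$ given $G$ as the kernel. It maps the law of $\theta_n+G$ to the law with density $\mathbb E[\ell_{\theta_n}|Z^{n'}]$ relative to $Q_0^{\times n'}$. This law is within $o(1)$ of the target, and compactness gives uniformity in $\theta$.

Thus $Q_s^n$ is within $o(1)$ of the image of (6) under a kernel that does not depend on $s$, and $\Lambda\le\delta+o(1)$. Let $\eta\to0$ and use closedness of the achievable set. ∎

## Appendix C: Proof of Lemma 5

Since $Q_0$ is strictly positive,
$$\tfrac12\|q-Q_0\|^2\le D(q\|Q_0)\le C\|q-Q_0\|^2,\qquad\sum_zq(z)\log^2\frac{q(z)}{Q_0(z)}\le C\|q-Q_0\|^2. \tag{10}$$

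We first give a martingale estimate. Let $S_j$ be a martingale with $S_0=0$, whose $j$th increment has conditional variance at most a predictable $b_j$. Put $B_j=\sqrt n+b_1+\dots+b_j$. The martingale with increments $(S_j-S_{j-1})/B_j$ has second moment at most $\mathbb E\sum_jb_j/B_j^2\le n^{-1/2}$. Summation by parts bounds $|S_n|/B_n$ by twice its maximum modulus. By Doob's inequality, $S_n/B_n\to0$ in probability. In particular,
$$\begin{aligned}b_i=O(\|q_i-Q_0\|^2)\ &\Rightarrow\ S_n/\sqrt n=o(1+h_n),\\ b_i=O(\|q_i-Q_0\|^2+\mathbf 1\{X_i\ne0\})\ &\Rightarrow\ S_n/\sqrt n=o(1+h_n+|N_n|).\end{aligned} \tag{11}$$
The implied constants here may depend on $s$, $\eta$ and the test function. We use two filtrations. The *small* one is generated by $Z'^i$. The *large* one also contains $U$, $X^n$, $Y^i$ and $Z^i$.

*Part (a).* The log-likelihood ratio is $\sum_i\log(q_i(Z_i')/Q_0(Z_i'))$. In the small filtration, its terms have conditional means $D(q_i\|Q_0)$. Apply (10) and (11).

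*Part (b).* Let $\tilde V$ be the channel from $X^n$ to $Z'^n$ with $U$ averaged out, and let $\bar p_x=(1-\alpha)V_x+\alpha Q_0$. By Markov's inequality, with probability at least $1-1/n$,
$$Q_s'(Z'^n)\ge\frac{\tilde V(Z'^n|X^n)}{MK}\ge\frac{\prod_i\bar p_{X_i}(Z_i')}{nMK}.$$
In the sum $\sum_i\log(\bar p_{X_i}(Z_i')/Q_0(Z_i'))$, the terms with $X_i=0$ vanish. In the large filtration, a term with $X_i=x\ne0$ has bounded second moment and mean $D^V(x)+o(1)$. This holds uniformly in $U$, because $\alpha\log^2\alpha\to0$.

Combining this with (a) and (11) gives
$$D^V\!\cdot N_n\le h_n+\bar L+o(1+h_n+|N_n|).$$
Since $D^V\!\cdot N_n\ge\kappa|N_n|$, we have $|N_n|\le C(1+h_n)$ with probability tending to one. This proves (b). It also lets us drop $|N_n|$ from (11).

*Part (c).* We prove more generally that
$$\frac1{\sqrt n}\sum_i\psi(q_i)\cdot(V_{X_i}-q_i)=o(1+h_n) \tag{12}$$
for every vector-valued $\psi$ with $\|\psi(q)\|=O(\|q-Q_0\|)$. Write
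$$V_{X_i}-q_i=(e_{Z_i'}-q_i)-(e_{Z_i'}-p_i)+(V_{X_i}-p_i).$$
The first two terms give martingales in the small and large filtrations, and (11) applies to both. By Cauchy–Schwarz and (10), the third term contributes to the unnormalized sum at most
$$O\Big(\alpha\sum_i\|q_i-Q_0\|\Big)=O\big(\alpha n^{3/4}\sqrt{h_n}\big)=O\big(n^{5/12}\sqrt{h_n}\big).$$
This proves (12). Taking $\psi=g\varphi\,e_z$ for each $z$ gives (c).

*Part (d).* Take $\psi(q)=(1-\varphi(q))(q-Q_0)$, so that $\|\psi\|\le\eta$. By (10) and (12),
$$h_n-\int D(q\|Q_0)\,d\rho_n\le\frac C{\sqrt n}\sum_i\psi(q_i)\cdot(q_i-Q_0)=\frac C{\sqrt n}\sum_i\psi(q_i)\cdot(V_{X_i}-Q_0)+o(1+h_n).$$
Only terms with $X_i\ne0$ contribute to the last sum. It is therefore at most $C\eta|N_n|$ after normalization, which proves (d).

*Part (e).* Apply Lemma 2 with
$$R_i=\varphi(q_i)R(q_i)+(1-\varphi(q_i))W_0.$$
The term $\log(W(Y_i|X_i)/R_i(Y_i))$ vanishes when $X_i=0$ and $\varphi(q_i)=0$. Otherwise it has bounded second moment. So (11), in the large filtration, lets us replace it by its conditional mean $D(W_{X_i}\|R_i)$. By convexity, this mean is at most
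$$\varphi(q_i)\,D(W_{X_i}\|R(q_i))+(1-\varphi(q_i))\,D(W_{X_i}\|W_0).$$
Summing over $i$ gives (e). ∎

## Appendix D: Proof of Lemma 6

Put $G_n'=n^{-1/2}\sum_i(e_{Z_i'}-p_i)$. Given $U$ and $X^n$, the terms of $\sqrt n\,(G_n'-G_n)$ are independent and centered, with second moment $O(\alpha)$. Hence $G_n'-G_n\to0$ in $L^2$.

Let $f$ be a bounded continuous function of $(h,\bar\rho,\bar N)$ that vanishes unless both $h$ and $|\bar N|$ are below some constant. Let $f_n$ be its value at blocklength $n$. The important point is that $f_n$ is a function of $(X^n,Z'^n)$ and does not involve $U$.

Fix $u,w\in E$, and write $\mathrm i=\sqrt{-1}$. For fixed $x^n$ and $z'^n$, the function
$$U\mapsto\beta(U)\,e^{\mathrm i\langle w,G_n'\rangle_0}\prod_jp_j(z_j')$$
is $C^1$ with compact support. Its derivative in direction $u$ therefore integrates to zero. In this direction, $p_j$ has derivative $\alpha u$ and $G_n'$ has derivative $-\alpha\sqrt n\,u$.

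Multiply by $f_n\,\mathbb P(X^n=x^n)$, sum over $x^n$ and $z'^n$, and divide by $\alpha\sqrt n=n^{1/6}$. The term containing the derivative of $\beta$ is $O(n^{-1/6})$. We obtain
$$\mathbb E\Big[f_n\,e^{\mathrm i\langle w,G_n'\rangle_0}\big(S_n-\mathrm i\langle w,u\rangle_0\big)\Big]\to0,\qquad S_n=\frac1{\sqrt n}\sum_j\frac{u(Z_j')}{p_j(Z_j')}. \tag{13}$$

Given $U$ and $X^n$, the terms of $\sqrt n\,(S_n-\langle u,G_n'\rangle_0)$ are independent and centered. Their variances are $O(\alpha^2)$ when $X_j=0$. They are $O(1/\alpha)$ otherwise, because $U$ stays away from the boundary of the simplex. Thus
$$\mathbb E\big[(S_n-\langle u,G_n'\rangle_0)^2\,\big|\,U,X^n\big]=O(\alpha^2+|N_n|\,n^{-1/6}).$$
Since $f_n$ vanishes unless $|N_n|$ is below a constant, we may replace $S_n$ by $\langle u,G_n'\rangle_0$ in (13). The second moments of $G_n'$ are bounded, so we can pass to the limit:
$$\mathbb E\big[f\,e^{\mathrm i\langle w,G\rangle_0}\,(\langle u,G\rangle_0-\mathrm i\langle w,u\rangle_0)\big]=0 .$$

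The function $\chi(w)=\mathbb E[f\,e^{\mathrm i\langle w,G\rangle_0}]$ therefore satisfies $\partial_u\chi=-\langle w,u\rangle_0\,\chi$ for every $u$. Hence
$$\chi(w)=\mathbb E[f]\,e^{-\langle w,w\rangle_0/2}.$$
The functions $f$ determine measures on $\{h<\infty\}$, so the lemma follows. ∎

## Appendix E: Proofs of Corollaries 1 and 2

*Corollary 1.* Take profiles as in Theorem 1. Form the densities of the laws of the $\nu_s$ with respect to their sum. Let $A(\nu)$ be the set of states whose density is positive at $\nu$. For almost every $\nu$, each $s\in A(\nu)$ has a profile with public part $\nu$ that satisfies (3).

By Carathéodory's theorem, $\nu$ can be replaced by a distribution on $2|A(\nu)|+1$ points without changing the integrals in (3). So $A(\nu)$ is feasible. By data processing, the laws $p_s$ of $A(\nu_s)$ are as required.

Conversely, fix one choice of $T$ for each feasible set. Merge the values of $T$ that have the same output distribution. This leaves $I(X;Z|T)$ unchanged and does not decrease $I(X;Y|T)$. In state $s$, draw $A\sim p_s$ and use the corresponding profile. Its public part is a function of $A$ alone, so Theorem 1 applies.

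*Corollary 2.* Sufficiency is Theorem 2 with $\rho_s=0$.

For necessity, take pairs $(\rho_s,\gamma_s)$ as in Theorem 2. The measure $\nu_s$ is supported on the outputs of $V_s$, and different states share only the output $Q_0$. So the minimum of any two of the laws in (6) is concentrated on the event that $\nu$ is supported at $Q_0$. On that event $P_{Q_0}=e_0$. Hence $I_W=I_V=0$ and $\gamma_s\in\Gamma_s$.

Off that event, replace $\gamma_s$ by a fixed point of $\Gamma_s$. This set is nonempty because $D_s^W\ge D_s^V\ge\kappa$. Then discard $\nu_s$. Neither step increases any pairwise distance.

Finally, the condition in the corollary is closed in $(L,L_K)$. Indeed, the vectors $\gamma_s$ stay bounded along a convergent sequence of pairs, and total variation is weakly lower semicontinuous. ∎
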